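\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\newcommand{\trans}{\pitchfork}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\BigSet}{Big}

\title[Hierarchically hyperbolic free by cyclic groups]{A direct proof of the
characterization of hierarchically hyperbolic free by cyclic groups}
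\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bongiovanni, Ghosh, G\"ultepe and Hagen proved that, for a free by cyclic group,
being coarse median, being quasi-isometric to a CAT(0) cube complex, and being a
colorable hierarchically hyperbolic group are all equivalent to an algebraic
condition called being \emph{unbranched}. We give a simpler proof. For polynomially
growing monodromy, we build the hierarchical structure in one step from
centralizers, using an elementary filling lemma for polygons. The construction
treats all degrees of growth alike, never passes to a power of the monodromy, and
uses no combination theorem for graphs of groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a free group of finite rank and let $\Phi$ be an automorphism of $F$ with
outer class $\phi$. The \emph{mapping torus} of $\phi$ is the free by cyclic group
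\[
\Gamma=F\rtimes_\phi\Z=\langle F,t\mid tft^{-1}=\Phi(f),\ f\in F\rangle .
\]
We call $\phi$, or $\Gamma$, \emph{polynomial} if the length of each conjugacy class
of $F$ grows at most polynomially under iteration of $\phi$. Every mapping torus is
hyperbolic relative to polynomial ones \cite{DL,Gho}, so questions about its coarse
geometry tend to reduce to that case.

Munro and Petyt \cite{MP} found an obstruction to coarse medians, the \emph{richly
branching flat}, and exhibited it in many mapping tori. Bongiovanni, Ghosh,
G\"ultepe and Hagen then showed that there is no other obstruction, and that in its
absence $\Gamma$ is a hierarchically hyperbolic group (HHG). Our purpose is to give
a simpler proof of their theorem.

\begin{thmi}[\cite{BGGH}]\label{thm:main}
For $F$ free of finite rank at least $2$ and $\phi\in\Out(F)$, the following
conditions on $\Gamma=F\rtimes_\phi\Z$ are equivalent.
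\begin{enumerate}[(I)]
\item $\Gamma$ is unbranched (Definition \ref{def:unbranched}).
\item $\Gamma$ has a coarse median.
\item Some finite-index subgroup of $\Gamma$ is a colorable HHG, in the sense of \cite{DMS}.
\item $\Gamma$ is a colorable HHG.
\item No $2$--dimensional richly branching flat quasi-isometrically embeds in $\Gamma$.
\item $\Gamma$ is quasi-isometric to a CAT(0) cube complex of finite dimension.
\end{enumerate}
When they hold, $\Gamma$ has a coarse median of finite rank.
\end{thmi}

The main work is to prove (I)$\Rightarrow$(IV) for polynomial $\Gamma$. In
\cite{BGGH}, one first passes to a unipotent power of $\phi$. Linear growth is
handled with the splitting of \cite{AM,DT} and the theorem of \cite{HRSS} on
admissible graphs of groups. Higher growth is handled with the train track hierarchy
of \cite{Mac} and the combination theorem of \cite{BHS,BR}, the structure being
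modified at each level. Both cases are then redone for $\Gamma$ itself, using
\cite{Man} and the limit trees of \cite{BFH}.

None of those results is used here. About polynomial growth, we need only that
$\phi$ preserves some free splitting. As in \cite{BGGH}, we quote the general
theorems on relative hyperbolicity, the theorem of Petyt that colorable HHGs are
quasicubical, and the obstruction of Munro and Petyt. These are stated in Section
\ref{sec:prelim}.

\begin{proof}[Sketch of proof of Theorem \ref{thm:main}]
Consider the centralizers of elements outside $F$. The group is unbranched exactly
when no three independent such elements commute while each centralizes a nonabelian
subgroup of $F$. Three such elements give an undistorted subgroup that visibly
contains a richly branching flat, whatever the growth of $\phi$.

Suppose instead that $\Gamma$ is unbranched and polynomial. Each centralizer is
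coarsely the product of a tree and a line, which gives local coordinates on it. A
quasimorphism makes the coordinates agree where two centralizers meet. We then show
that a polygon whose sides lie in centralizers can be cut into boundedly many
triangles, each lying in one centralizer (Proposition \ref{prop:fill}). Summing over
the triangles shows that the local coordinates have bounded monodromy around short
loops. They therefore extend to projections defined on all of $\Gamma$, and the
axioms follow by inspecting shortest paths in a quasi-tree.
\end{proof}

\subsection*{Earlier work}
The shape of our structure, with quasilines built from quasimorphisms, comes from
\cite{HRSS,HMS} and is modelled on the short HHGs of Mangioni \cite{Man}. Kudlinska
and Petyt \cite{KP} proved that coning off the product subgroups of a polynomial
mapping torus gives a quasi-tree; Proposition \ref{prop:qt} is an easy variant of
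this. Defining projections by first entry and controlling them with polygons is
familiar from hyperbolically embedded subgroups \cite{DGO}, and a related idea
appears in \cite{BHMS}. Lemma \ref{lem:undistorted} is Mitra's retraction argument
\cite{Mit}; see also \cite{Mut}. Obtaining a richly branching flat from three
directions in a $\Z^2$ subgroup is the idea of \cite{MP,BGGH}. What is new here is
the filling lemma and the way it replaces the combination theorems.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects background, and Section \ref{sec:blocks} restates
the unbranched condition in terms of centralizers. Section \ref{sec:decomp} contains
all the arguments by induction on the rank. Section \ref{sec:rbf} finds richly
branching flats, and Section \ref{sec:hhg} builds the hierarchical structure.
Theorem \ref{thm:main} is assembled in Section \ref{sec:proof}, and Section
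\ref{sec:examples} has two examples.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:proof}, we allow $F$ to have rank $0$ or $1$. Let
$\chi\colon\Gamma\to\Z$ be the projection with kernel $F$. An element outside $F$ is
\emph{vertical}. We write $C(g)$ for the centralizer of $g$ in $\Gamma$, and $d$ for
a left-invariant word metric from a finite generating set.

\subsection{Free groups and their automorphisms}
We use the following classical facts.
\begin{itemize}
\item The fixed subgroup of an automorphism of $F$ has rank at most $\rk F$
\cite{BH}, and an ascending chain of subgroups of $F$ of bounded rank stabilizes
\cite{Tak}.
\item For finitely generated $H,H'\le F$, only finitely many double cosets $HfH'$
have $H\cap fH'f^{-1}\ne1$ \cite{Neu}.
\item A finitely generated virtually free group acts properly and cocompactly on a
locally finite tree \cite{KPS}.
\item The group $\Gamma$ is residually finite \cite{Bau}.
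\end{itemize}

\begin{thm}[{\cite[Thm.~II.1]{GJLL}}]\label{thm:gjll}
If $\rk F\ge2$, then $F$ has a nontrivial minimal action on an $\R$--tree with
trivial arc stabilizers, for which there is a homothety $h$ of ratio $\lambda\ge1$
with $hf=\Phi(f)h$ for all $f\in F$. If $\lambda=1$, the tree is simplicial.
\end{thm}

\begin{thm}[\cite{DL,Gho}]\label{thm:relhyp}
If $\Gamma$ is not polynomial, it is hyperbolic relative to a finite, possibly empty,
family of polynomial mapping tori $\Gamma_i=F_i\rtimes\langle t_i\rangle$, where
$F_i\le F$ has finite rank and $t_i$ is vertical.
\end{thm}

\subsection{Coarse geometry}\label{subsec:coarse}
For $z\in\Gamma$, put
\[
M_r(z)=\{x\in\Gamma: d(x,zx)\le r\}.
\]
Since $d(x,zx)$ is the word length of $x^{-1}zx$, and balls are finite, we have the
following facts, which we use freely. The set $M_r(z)\cap M_r(z')$ is a finite union
of orbits of $C(z)\cap C(z')$. For fixed $r$, it is nonempty for only finitely many
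conjugacy classes of pairs $(z,z')$. The $c$--neighborhood of $M_r(z)$ lies in
$M_{r+2c}(z)$. Finally, a finite union of orbits of a subgroup virtually contained
in $C(z)$ lies in some $M_r(z)$.

A \emph{quasi-tree} is a graph quasi-isometric to a tree. By Manning's bottleneck
criterion \cite{Mann}, a connected graph is a quasi-tree exactly when there is an
integer $\Delta$ such that
\begin{itemize}
\item[(Q)] any two vertices are joined by a path lying in the $\Delta$--neighborhood
of every other path joining them.
\end{itemize}
(Such a path is uniformly Hausdorff close to any geodesic with the same endpoints.)
We always choose $\Delta$ so that every geodesic has this property.

\begin{lem}\label{lem:qt}
Let $X$ be a quasi-tree.
\begin{enumerate}[(a)]
\item Coning off a family of uniformly coarsely connected subsets of $X$ gives a
quasi-tree.
\item If $x,y$ are at distance $\varrho$ from a vertex $v$, and are joined by a path
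staying at distance at least $\varrho$ from $v$, then $d_X(x,y)\le6\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A path in the cone-off between vertices of $X$ can be expanded to a path in $X$
that stays, in the cone-off, uniformly close to it. So geodesics of $X$ still
satisfy (Q).

(b) The midpoint of $[x,y]$ is at distance at least $\varrho-\Delta$ from $v$. It is
also within $\Delta$ of a point of $[x,v]\cup[v,y]$, and that point must lie within
$2\Delta$ of $x$ or $y$.
\end{proof}

Coarse medians are defined in \cite{Bow}. We need only that a space quasi-isometric
to a finite-dimensional CAT(0) cube complex has one of finite rank, and the next
theorem. A $2$--dimensional \emph{richly branching flat}, or \emph{$2$--RBF}, is
built from a Euclidean plane and three coarsely dense families of parallel lines, of
three different slopes, by gluing a half-plane along each line. It carries the path
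metric.

\begin{thm}[{\cite[Thms.~A, B and Prop.~3.1]{MP}}]\label{thm:mp}
A finitely generated group of cohomological dimension at most $2$ that contains a
quasi-isometrically embedded $2$--RBF has no coarse median.
\end{thm}

\subsection{Hierarchical hyperbolicity}
We use the axioms in the form given by \cite[Defn.~1.1 and Prop.~1.11]{BHS}. The
data are as follows.
\begin{itemize}
\item A set $\mathfrak S$ of \emph{domains}, with a partial order $\nest$ that has a
greatest element and chains of bounded length. We write $\pnest$ for proper nesting.
\item A symmetric relation $\perp$ between certain incomparable domains. The other
incomparable pairs are \emph{transverse}, written $\trans$.
\item Uniformly hyperbolic spaces $\C D$, with maps $\pi_D\colon\Gamma\to\C D$ that
are uniformly coarsely Lipschitz and coarsely onto. We write $d_D(x,y)$ for the
distance between $\pi_D(x)$ and $\pi_D(y)$.
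\item Uniformly bounded nonempty sets $\rho^D_E\subset\C E$, whenever $D\pnest E$ or
$D\trans E$.
\end{itemize}
For some constant $K$, and all $x,y\in\Gamma$, the following must hold.
\begin{enumerate}[(H1)]
\item \emph{Orthogonality.} If $D\nest D'\perp E$, then $D\perp E$. If $D\nest E$,
then the domains nested in $E$ and orthogonal to $D$, if any, are all nested in a
single $E'\pnest E$.
\item \emph{Consistency.} If $D\trans E$, then
$\min\{d_D(x,\rho^E_D),d_E(x,\rho^D_E)\}\le K$. If $D\nest D'$, then $\rho^D_E$ and
$\rho^{D'}_E$ are $K$--close whenever both are defined.
\item \emph{Bounded geodesic image.} If $D\pnest E$ and $d_D(x,y)\ge K$, then every
geodesic from $\pi_E(x)$ to $\pi_E(y)$ passes within $K$ of $\rho^D_E$.
\item \emph{Large links.} Given $E$, let $N=Kd_E(x,y)+K$. There are at most $N$
domains $E_i\pnest E$, with $d_E(x,\rho^{E_i}_E)\le N$, such that every $D\pnest E$
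with $d_D(x,y)\ge K$ is nested in some $E_i$.
\item \emph{Partial realization.} Given pairwise orthogonal $D_j$ and points
$s_j\in\C D_j$, some $x$ has $d_{D_j}(x,s_j)\le K$, and $d_E(x,\rho^{D_j}_E)\le K$
whenever this is defined.
\item \emph{Uniqueness.} The distance $d(x,y)$ is bounded in terms of
$\sup_Dd_D(x,y)$.
\end{enumerate}
This is an \emph{HHG structure} if $\Gamma$ acts on $\mathfrak S$ with finitely many
orbits, preserving the relations, and acts by isometries $\C D\to\C(gD)$ for which
the $\pi_D$ and $\rho^D_E$ are equivariant. It is \emph{colorable} \cite{DMS} if
$\mathfrak S$ has a finite partition into pairwise transverse families that $\Gamma$
permutes. (See Example \ref{ex:swap} for why the families must be allowed to move.)

\begin{thm}[{\cite[Thm.~9.1]{BHS}}]\label{thm:bhs}
A group hyperbolic relative to finitely many HHGs $(\Gamma_i,\mathfrak S_i)$ is an
HHG. Its domains are a greatest element and one copy of $\mathfrak S_i$ for each
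left coset of $\Gamma_i$, with domains in different copies transverse.
\end{thm}

\begin{thm}[{\cite[Thm.~B]{Pet}}]\label{thm:petyt}
A colorable HHG is quasi-isometric to a finite-dimensional CAT(0) cube complex.
\end{thm}

\section{Blocks and directions}\label{sec:blocks}

\begin{defn}[\cite{BGGH}]\label{def:unbranched}
Consider the subgroups of $\Gamma$ that are virtually the product of a nonabelian
free group with $\Z$. A \emph{block} is one that is commensurable with every such
subgroup virtually containing it. The group $\Gamma$ is \emph{unbranched} if any
three pairwise incommensurable blocks have virtually cyclic intersection.
\end{defn}

If $1\ne a\in F$, then $C(a)$ is free abelian of rank at most $2$. Indeed, roots in
$F$ are unique, so the cyclic group $C(a)\cap F$ is central in $C(a)$, and the
quotient is cyclic.

A \emph{direction} is a class of vertical elements under the relation of having a
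common nontrivial power. The group $\Gamma$ acts on directions by conjugation. Let
$B_v$ be the stabilizer of the direction $v$, and let $F_v=B_v\cap F$. Call $v$
\emph{singular} if $F_v$ is nonabelian.

Let $z\in v$. If $gz^mg^{-1}=z^n$, then applying $\chi$ gives $m=n$. Hence $B_v$ is
the ascending union of the groups $C(z^{k!})$. Their intersections with $F$ have
bounded rank, so they stabilize. Thus $F_v$ and $B_v$ are finitely generated, and we
can choose $z_v\in v$ with
\[
B_v=C(z_v),\qquad z_{gv}=gz_vg^{-1}\quad(g\in\Gamma).
\]
The subgroup $F_v\times\langle z_v\rangle$ has finite index in $B_v$.

Distinct directions $v,w$ are \emph{adjacent}, written $v\sim w$, if $z_v$ and $z_w$
commute. Since $B_v$ contains the centralizer of every element of $v$, it is enough
that some element of $v$ commutes with some element of $w$.

\begin{lem}\label{lem:dir}
Let $v\ne w$ be directions.
\begin{enumerate}[(a)]
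\item If $v\sim w$, then $B_v\cap B_w\cong\Z^2$. This group meets $F$ nontrivially
and contains $\langle z_v,z_w\rangle$ with finite index.
\item If $v\not\sim w$ and $B_v\cap B_w\ne1$, then $B_v\cap B_w$ is generated by a
vertical element. Its direction is singular and is the only common neighbor of $v$
and $w$.
\item Finitely many orbits of directions contain only finitely many orbits of
adjacent pairs.
\end{enumerate}
\end{lem}

\begin{proof}
The group $B_v\cap B_w$ centralizes $z_v^{\chi(z_w)}z_w^{-\chi(z_v)}$, which is a
nontrivial element of $F$. This gives (a).

If $B_v\cap B_w$ contains $1\ne a\in F$, then $z_v,z_w\in C(a)$, so $v\sim w$. In
(b), therefore, $\chi$ is injective on $B_v\cap B_w$. Let $u$ be the direction of a
generator. Then $B_u$ contains $z_v$ and $z_w$, which have no commuting nontrivial
powers. So $u$ is singular and adjacent to both. Any common neighbor $u'$ has
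$z_{u'}\in B_v\cap B_w$, so $u'=u$.

For (c), each $\Gamma$--orbit of directions is a finite union of $F$--orbits. If
$v\sim fw$ with $f\in F$, then $F_v\cap fF_wf^{-1}\ne1$ by (a). This leaves finitely
many double cosets $F_vfF_w$.
\end{proof}

\begin{lem}\label{lem:triangle}
The group $\Gamma$ is unbranched if and only if no three singular directions are
pairwise adjacent.
\end{lem}

\begin{proof}
Suppose $H\times\langle z\rangle\le\Gamma$, with $H$ nonabelian free and $z\ne1$.
Then $C(z)$ is nonabelian, so $z$ is vertical, and the product lies in $B_v$ for a
singular $v$. Distinct groups $B_v$ have abelian intersection. So the blocks are
exactly the subgroups commensurable with $B_v$ for $v$ singular, and distinct $v$
give incommensurable blocks. For distinct $u,v,w$, the group $B_u\cap B_v\cap B_w$
contains $\Z^2$ if the three are pairwise adjacent, and is cyclic otherwise, by
Lemma \ref{lem:dir}.
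\end{proof}

\section{Decomposing polynomial mapping tori}\label{sec:decomp}

In this section $\Gamma$ is polynomial. It need not be unbranched.

\begin{prop}[Cyclic splitting]\label{prop:split}
If $\rk F\ge2$, then $\Gamma$ acts cocompactly and without inversions on a
simplicial tree $T$, so that:
\begin{enumerate}[(a)]
\item each edge stabilizer is generated by a vertical element;
\item each vertex stabilizer $\Gamma_\xi$ is a polynomial mapping torus whose fiber
$\Gamma_\xi\cap F$ has smaller rank than $F$;
\item if $z$ is hyperbolic on $T$, then $C(z)$ is abelian, and is either cyclic or
contains a nontrivial element fixing the axis of $z$.
\end{enumerate}
\end{prop}

\begin{proof}
In Theorem \ref{thm:gjll}, the translation length of $\Phi^n(f)$ is $\lambda^n$
times that of $f$. It is also bounded by a constant times the length of the
conjugacy class, so $\lambda=1$. Letting $t$ act as $h$, we get a simplicial action
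of $\Gamma$, which we subdivide. The group $F$ acts freely on edges, and has finitely
many orbits of vertices and edges, so $\chi$ is nonzero on each stabilizer. This
gives (a). It also gives (b), because the vertex stabilizers in $F$ are proper free
factors. In (c), the group $C(z)$ acts on the axis by translations, and the signed
translation length together with $\chi$ embeds it in $\Z^2$.
\end{proof}

Define an invariant set $\cL(\Gamma)$ of directions by induction on the rank. If
$\rk F\le1$, it consists of the direction of the central element $t^2$. Otherwise it
consists of the directions of the edge stabilizers of $T$, together with the
$\Gamma$--translates of the sets $\cL(\Gamma_\xi)$, for one vertex $\xi$ in each
orbit. It has finitely many orbits.

\begin{lem}\label{lem:singular}
Every singular direction $v$ belongs to $\cL(\Gamma)$.
\end{lem}

\begin{proof}
We have $\rk F\ge2$, and $z_v$ is elliptic by Proposition \ref{prop:split}(c). If it
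fixes an edge, we are done. Otherwise it fixes a unique vertex $\xi$, so
$B_v\le\Gamma_\xi$, and we conclude by induction.
\end{proof}

\begin{prop}[Quasi-tree]\label{prop:qt}
There is a generating set $\Sigma$ of $\Gamma$, the union of a finite set and
finitely many cyclic subgroups with directions in $\cL(\Gamma)$, such that
$\Cay(\Gamma,\Sigma)$ is a quasi-tree.
\end{prop}

\begin{proof}
If $\rk F\le1$, add $\langle t^2\rangle$ to a finite generating set, and note that
$\Gamma/\langle t^2\rangle$ is virtually cyclic. Otherwise, choose such generating
sets for the vertex groups of $\Gamma\backslash T$, and add to each the incident
edge groups. The Cayley graphs remain quasi-trees by Lemma \ref{lem:qt}(a). Let
$\Sigma$ be the union of these sets and the stable letters.

Then $\Cay(\Gamma,\Sigma)$ is quasi-isometric to the tree of spaces over $T$ that has
these Cayley graphs as vertex spaces. In it, each edge of $T$ contributes a matching
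between two cosets of an edge group. These cosets span complete subgraphs, so we may
delete all but one edge of each matching without changing the quasi-isometry type.
What remains is a tree of uniform quasi-trees joined by single edges, which
satisfies (Q).
\end{proof}

Fix an invariant set of directions $\cL\supseteq\cL(\Gamma)$. A subset of $\Gamma$
is \emph{$r$--small} if it lies in $M_r(z)$ for some $z$ whose direction is in
$\cL$. We call $z$ a \emph{witness}. An \emph{$n$--gon} is a formal sum of
\emph{sides}
\[
[x_1,x_2]+[x_2,x_3]+\dots+[x_n,x_1],\qquad x_i\in\Gamma,
\]
where $[x,y]=-[y,x]$ and $[x,x]=0$. A side or polygon is $r$--small if its vertex
set is.

\begin{prop}[Filling]\label{prop:fill}
For all $n,r$ there is $N$ such that every $n$--gon with $r$--small sides is a sum of
at most $N$ triangles that are $N$--small.
\end{prop}

\begin{proof}
Here ``bounded'' and ``small'' refer to constants depending only on $n$ and $r$. A
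small polygon with boundedly many sides is a sum of boundedly many small triangles.
This settles the case $\rk F\le1$, where $\Gamma$ itself is small. We induct on
$\rk F$, and then on $n$, the case $n\le2$ being trivial.

Suppose that a witness $z$ is hyperbolic on $T$ and $C(z)$ is not cyclic. By
Proposition \ref{prop:split}(c), we have $M_r(z)\subset M_{r'}(z')$ for some $z'\ne1$
fixing an edge. Only finitely many conjugacy classes of $z$ occur. So, after
increasing $r$, we may assume that each side has a witness that is either elliptic,
or hyperbolic with cyclic centralizer.

Fix a vertex $o\in T$, and call the segment $[xo,yo]\subset T$ the \emph{shadow} of
the side $[x,y]$. There is an integer $c=c(r)\geq 1$ such that $d_T(xo,zxo)\le c$ and
$|\chi(z)|\le c$ whenever $x\in M_r(z)$. Thus a witness has translation length at
most $c$. Its axis or fixed subtree contains the whole shadow, except perhaps for a
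segment of length $c$ at each end.

\medskip\noindent
\textbf{Two shadows overlap in length more than $10c$.}
Let $z,z'$ be the witnesses. Each of them translates along, or fixes, the middle of
the overlap. Their commutator therefore fixes an edge. It also lies in $F$, so it is
trivial. Hence $z$ and $z'$ lie in a common cyclic group: either the centralizer of
a hyperbolic one, or the stabilizer of an edge. The element
$z^{\chi(z')}=(z')^{\chi(z)}$ now shows that the four endpoints of the two sides
form a small set. Cutting out the quadrilateral that they span leaves two polygons
with small sides, each having fewer than $n$ sides. We conclude by induction on $n$.

\medskip\noindent
\textbf{No two shadows overlap that much.}
Each shadow is covered by the others, so has length at most $10cn$. If a side has a
hyperbolic witness $z$, then $M_r(z)$ is a finite union of
$\langle z\rangle$--orbits, and so the side has bounded length in $\Gamma$.

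Choose a finite subtree $\Omega\subset T$ containing $go$ for every $g$ whose length
is at most this bound, and containing a fixed vertex of every elliptic element of
length at most $r$. For a vertex or edge $\xi$ of $T$, let
\[
Y_\xi=\{x\in\Gamma:\xi\subset x\Omega\}.
\]
This is a finite union of $\Gamma_\xi$--orbits. If $e$ is an edge with endpoints
$\xi,\eta$, then $Y_e=Y_\xi\cap Y_\eta$, and an element of $\Gamma_e$ with bounded
$|\chi|$ moves the points of $Y_e$ a bounded distance. Say that a vertex $\xi$
\emph{carries} a side if the endpoints lie in $Y_\xi$ and the side is small with a
witness in $\Gamma_\xi$. In particular, $\xi$ carries every side of bounded length
with endpoints in $Y_\xi$; a suitable edge group at $\xi$ provides the witness.

A side $[x,y]$ with a hyperbolic witness is thus carried by $xo$. If $[x,y]$ has an
elliptic witness $z$, then $z$ fixes a vertex of $x\Omega$ and a vertex of
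$y\Omega$. These are joined by a path $e_1,\dots,e_k$ of bounded length, which $z$
fixes. Pick $y_i\in Y_{e_i}$. The polygon $x,y_1,\dots,y_k,y$ is small, with witness
$z$, so we may replace $[x,y]$ by $[x,y_1]+\dots+[y_k,y]$. Each new side is carried
by a vertex of the path.

Label each side by a vertex carrying it. The two labels at a corner $x$ lie in
$x\Omega$. After inserting boundedly many sides $[x,x]$, we may therefore assume that
consecutive labels are equal or adjacent. If the labels are not all equal, let $\xi$
be a leaf of the subtree that they span, and let $e=\xi\eta$ be its edge. A maximal
run of sides labelled $\xi$ begins and ends in $Y_e$. The diagonal joining its ends
is carried by both $\xi$ and $\eta$. Cutting along it splits off a polygon carried
entirely by $\xi$, and leaves one with fewer changes of label.

We are left with boundedly many polygons, each having boundedly many sides, all
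carried by one vertex $\xi$. After translating, $\xi$ is one of the chosen orbit
representatives, so $Y_\xi$ lies in a bounded neighborhood of $\Gamma_\xi$. Moving
the vertices of the polygon into $\Gamma_\xi$ changes it by one small quadrilateral
for each side. The result is a polygon with small sides in $\Gamma_\xi$, with respect
to the directions of $\Gamma_\xi$ that lie in $\cL$. We conclude by induction on the
rank.
\end{proof}

\section{Richly branching flats from branching blocks}\label{sec:rbf}

In this section the growth of $\phi$ is arbitrary.

\begin{lem}\label{lem:undistorted}
If $H\le F$ is finitely generated and normalized by a vertical element $z$, then
$H\rtimes\langle z\rangle$ is undistorted in $\Gamma$.
\end{lem}

\begin{proof}
Let $p\colon F\to H$ be a closest-point projection. Conjugation by $z$ is a
quasi-isometry of $F$ preserving the quasiconvex set $H$, so it commutes with $p$ up
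to bounded error. Hence $z^nf\mapsto z^np(f)$ is a coarsely Lipschitz retraction onto
$H\rtimes\langle z\rangle$ from $F\rtimes\langle z\rangle$, which has finite index in
$\Gamma$.
\end{proof}

\begin{prop}[(V)$\Rightarrow$(I)]\label{prop:rbf}
If $\Gamma$ is not unbranched, then it contains a quasi-isometrically embedded
$2$--RBF.
\end{prop}

\begin{proof}
By Lemma \ref{lem:triangle}, there are commuting elements $z_1,z_2,z_3$ in distinct
singular directions $v_1,v_2,v_3$. Pass to powers with the same value of $\chi$. They
generate an abelian group, which meets $F$ in a cyclic group $\langle a\rangle$. So
$z_i=za^{k_i}$, where $z=z_1$ and the $k_i$ are distinct. We may take the $z_i$ to be
powers of the $z_{v_i}$.

Choose $f_i\in F_{v_i}$ not commuting with $a$. If $f_i$ and $f_j$ commuted for some
$i\ne j$, then a common power would commute with $z_iz_j^{-1}=a^{k_i-k_j}$, which is
impossible. So $a,f_1,f_2,f_3$ are pairwise non-commuting elements of $F$. Raise
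them, and the $z_i$, to the same large power. They then freely generate a subgroup
$H$. This is normalized by $z$, since $zf_iz^{-1}=a^{-k_i}f_ia^{k_i}$. By Lemma
\ref{lem:undistorted}, the subgroup
\[
H\rtimes\langle z\rangle=
\langle a,z,f_1,f_2,f_3\mid [a,z],\ [f_i,za^{k_i}]\ (i=1,2,3)\rangle
\]
is undistorted.

This is the fundamental group of a flat torus with three more flat tori glued to it,
along closed geodesics of three different slopes. In the universal cover, take a
lift of the first torus, together with half of each plane attached to it. This is a
$2$--RBF. It is isometrically embedded, because the rest of the cover is obtained
from it by successively gluing on planes and half-planes along geodesic lines.
\end{proof}

\section{The hierarchical structure in the unbranched case}\label{sec:hhg}

In this section we prove the following.

\begin{prop}\label{prop:poly}
Suppose that $\Gamma$ is polynomial and unbranched. Then $\Gamma$ has an HHG
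structure. Moreover, there is a finite set $Q\subset\Gamma-\{1\}$ such that, for any
normal subgroup disjoint from $Q$, each of its orbits of domains is pairwise
transverse.
\end{prop}

Let $\cL=\cL(\Gamma)$. From now on, ``bounded'' means bounded independently of the
points, directions and domains involved, and $\approx$ means ``at bounded distance
from''. Bounds may depend on a parameter $r$ when one is present.

\subsection{Product regions}
Let $V\subseteq\cL$ be a minimal invariant subset such that each $B_u$, for
$u\in\cL$, is virtually contained in some $B_v$ with $v\in V$. We regard $V$ as a
graph under adjacency, and write $\st(v)$ for the set consisting of $v$ and its
neighbors in $V$. The next lemma is our only use of the unbranched hypothesis.

\begin{lem}\label{lem:girth}
The graph $V$ contains all singular directions, and has no cycle of length $3$ or $4$.
\end{lem}

\begin{proof}
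A singular direction $u$ lies in $\cL$ by Lemma \ref{lem:singular}. It lies in $V$
because $B_u\cap B_v$ is abelian for $v\ne u$.

By Lemma \ref{lem:triangle}, a triangle in $V$ has a nonsingular vertex $v$. Then
$F_v=\langle a\rangle$ is a maximal cyclic subgroup of $F$, and $B_v$ is virtually
$\Z^2$. So $B_v$ is virtually contained in $B_w$ for each $w\sim v$. By minimality,
each such $w\in V$ is a translate $gv$. Now $F_{gv}$ is also maximal cyclic and meets
$F_v$ nontrivially, so $g$ normalizes $\langle a\rangle$. But $C(a)$ has index at
most $2$ in this normalizer, and it fixes $v$, being abelian and containing $z_v$.
So $v$ has at most one neighbor in $V$, a contradiction. Lemma \ref{lem:dir}(b) then
rules out $4$--cycles.
\end{proof}

For $v\in V$, let $P_v^r=M_r(z_v)$. By the choice of $V$ and Section
\ref{subsec:coarse}, every $r$--small set lies in some $P_v^{r'}$, with $r'$
depending only on $r$. Using Lemma \ref{lem:dir}(c), fix $R$ so large that the sets
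$P_v=P_v^R$ have the following properties: they are nonempty, any two points at
distance at most $1$ lie in a common $P_v$, and $P_v\cap P_w\ne\emptyset$ whenever
$v\sim w$.

Let $\C S$ be the bipartite graph with vertex set $\Gamma\sqcup V$, in which $x$ is
joined to $v$ when $x\in P_v$. It is a quasi-tree. Indeed, the $P_v$ are uniformly
coarsely connected, since each $B_v$ is finitely generated. So coning them off in
$\Cay(\Gamma,\Sigma)$ gives a quasi-tree, by Proposition \ref{prop:qt} and Lemma
\ref{lem:qt}(a). The edges of $\Cay(\Gamma,\Sigma)$ are uniformly small, so their
endpoints are at bounded distance in $\C S$, and deleting them is a quasi-isometry.

\subsection{Local coordinates}
We make the following choices for one $v$ in each orbit, and transport them by
$\Gamma$. The group $B_v/\langle z_v\rangle$ is virtually free, so it acts properly
and cocompactly on a locally finite tree $T_v$. Each neighbor $w\in V$ of $v$ gives a
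hyperbolic isometry $z_w$ of $T_v$. Let $\alpha_w$ be its axis, oriented by $z_w$,
and let $\tau_w$ be its translation length.

\begin{lem}\label{lem:axes}
There is $m\ge1$ such that each vertex of $T_v$ lies on $\alpha_w$ for at most $m$
neighbors $w$, and $\alpha_w\cap\alpha_{w'}$ has length at most $m$ when $w\ne w'$.
\end{lem}

\begin{proof}
The numbers $\tau_w$ and $\chi(z_w)$ take finitely many values. An element of $B_v$
is determined by its image in $B_v/\langle z_v\rangle$ and its value under $\chi$. So
the first claim follows from properness, and there are finitely many orbits of
intersecting pairs of axes. If $\alpha_w$ and $\alpha_{w'}$ shared a ray, then powers
of $z_w$ and $z_{w'}$ would agree modulo $\langle z_v\rangle$. They would then
commute, giving a triangle in $V$.
\end{proof}

\begin{lem}\label{lem:qm}
There is a homogeneous quasimorphism $q_v\colon B_v\to\R$ with $q_v(z_v)\ne0$ and
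$q_v(z_w)=0$ for every neighbor $w\in V$ of $v$.
\end{lem}

\begin{proof}
We use a counting quasimorphism in the style of Brooks \cite{Bro}. For vertices
$s,s'$ of $T_v$, let $n_w(s,s')$ be the signed length of $[s,s']\cap\alpha_w$ if this
length exceeds $m$, and $0$ otherwise. The finite sum
\[
\psi(s,s')=\sum_{w\sim v}\frac{\chi(z_w)}{\tau_w}\,n_w(s,s')
\]
is antisymmetric and $B_v$--invariant. Consider its sum around a tripod. An axis
missing the center contributes $0$. At most $m$ axes contain the center, and for
each of them the three values of $n_w$ sum to at most $3m$ in absolute value. So
$g\mapsto\psi(s,gs)$ is a quasimorphism, whose homogenization $\bar\psi$ does not
depend on $s$. Clearly $\bar\psi(z_v)=0$, and taking $s\in\alpha_w$ gives
$\bar\psi(z_w)=\chi(z_w)$. Put $q_v=\chi-\bar\psi$.
\end{proof}

By \cite[Lem.~4.15]{ABO}, a nonzero homogeneous quasimorphism is a quasi-isometry to
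$\R$ from some Cayley graph of the group. Let $\C L_v$ be such a Cayley graph for
$q_v$. Let $\C U_v$ be obtained from $T_v$ by coning off each $\alpha_w$, with cone
point $\hat w$. It is a quasi-tree by Lemma \ref{lem:qt}(a).

\begin{lem}\label{lem:tree}
Let $s,s'$ be vertices of $T_v$.
\begin{enumerate}[(a)]
\item Their distance in $T_v$ is bounded in terms of their distance in $\C U_v$ and
the greatest length of an overlap $[s,s']\cap\alpha_w$.
\item If $[s,s']\cap\alpha_w$ is longer than a uniform constant, then $\hat w$ lies on
every geodesic $\gamma$ of $\C U_v$ from $s$ to $s'$.
\end{enumerate}
\end{lem}

\begin{proof}
The segment $[s,s']$ is covered by the edges of $T_v$ on $\gamma$ and the axes whose
cone points are on $\gamma$. This gives (a). The pieces that meet $\alpha_w$ occur on
$\gamma$ within distance $2$ of $\hat w$, so there are boundedly many. If
$\hat w\notin\gamma$, each of them overlaps $\alpha_w$ in length at most $m$.
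\end{proof}

Since $B_v$ acts freely on $\Gamma$, we can choose $B_v$--equivariant maps
$p_v\colon\Gamma\to T_v$ and $\ell_v\colon\Gamma\to\C L_v$, with values in the vertex
sets. The action of $B_v$ on $T_v\times\C L_v$ is proper and cobounded, and $P_v^r$
is a finite union of orbits. This gives:
\begin{enumerate}[(C1)]
\item The map $(p_v,\ell_v)\colon P_v\to T_v\times\C L_v$ is coarsely onto. The
distance between two points of $P_v^r$ and the distance between their images are
each bounded in terms of the other.
\end{enumerate}
If $v\sim w$, then $P_v^r\cap P_w^r$ is a finite union of
$\langle z_v,z_w\rangle$--orbits. The element $z_v^iz_w^j$ translates
$\alpha_w\subset T_v$ by $j\tau_w$. Its values under $q_v$ and $q_w$ are $iq_v(z_v)$
and $jq_w(z_w)$. So, for $r\ge R$:
\begin{enumerate}[(C1)]\setcounter{enumi}{1}
\item The map $(\ell_v,\ell_w)\colon P_v\cap P_w\to\C L_v\times\C L_w$ is coarsely
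onto. The set $p_v(P_v^r\cap P_w^r)$ is at bounded Hausdorff distance from
$\alpha_w$. On $P_v^r\cap P_w^r$, distances measured by $p_v$ and by $\ell_w$ agree
up to bounded multiplicative and additive errors.
\end{enumerate}

Our domains will be $S$ and the symbols $U_v,L_v$, for $v\in V$. For $D=U_v$ or
$D=L_v$, write $v(D)=v$. Define the \emph{support} of $D\neq S$ by
\[
\sigma(U_v)=\{v\},\qquad \sigma(L_v)=\st(v).
\]
For each $v\in\sigma(D)$ we define a \emph{local coordinate}
$\lambda^v_D\colon\Gamma\to\C D$. Put $\lambda^v_{U_v}=p_v$ and
$\lambda^v_{L_v}=\ell_v$. For $w\sim v$, put $\lambda^v_{L_w}(x)=\ell_w(x')$, where
$x'\in P_v\cap P_w$ is chosen equivariantly so that $p_v(x')$ is at bounded distance
from the projection of $p_v(x)$ to $\alpha_w$. By (C2) and Lemma \ref{lem:axes}, for
$v\sim w$ we have:
\begin{enumerate}[(C1)]\setcounter{enumi}{2}
\item The distance from $\lambda^v_{L_w}(x)$ to $\lambda^v_{L_w}(y)$ equals the length
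of $[p_v(x),p_v(y)]\cap\alpha_w$, up to bounded multiplicative and additive errors.
\item On $P_v^r\cap P_w^r$, we have $\lambda^v_D\approx\lambda^w_D$ if
$D\in\{L_v,L_w\}$. For every other $D$ with $v\in\sigma(D)$, the map $\lambda^v_D$
has bounded image on this set.
\end{enumerate}
By (C1) and (C3), each $\lambda^v_D$ sends nearby points of $P_v^r$ to nearby points.

\subsection{Projections}
The filling lemma now shows that local coordinates are coherent along short paths.

\begin{lem}\label{lem:short}
Let $w,w'\in\sigma(D)$, let $a\in P_w$, and let $b\in P_{w'}$. Suppose that $a$ and
$b$ are joined in $\C S$ by a path of length $n\ge0$ avoiding $\sigma(D)$. Then the
distance from $\lambda^w_D(a)$ to $\lambda^{w'}_D(b)$ is bounded in terms of $n$.
\end{lem}

\begin{proof}
For $u\in\sigma(D)$, let $h_u(x)$ be the distance in $\C D$ from $\lambda^w_D(a)$ to
$\lambda^u_D(x)$. For all other $u\in V$, let $h_u=0$. Put
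$\delta_u[x,y]=h_u(y)-h_u(x)$. We claim that, for each $r$,
\begin{equation}\label{eq:agree}
\delta_u[x,y]\approx\delta_{u'}[x,y]\qquad\text{whenever }x,y\in P_u^r\cap P_{u'}^r .
\end{equation}
Assume $u\ne u'$. If $u\sim u'$, the claim is (C4), because $V$ has no triangles and
so $\sigma(D)$ contains both $u$ and $u'$ only when $D\in\{L_u,L_{u'}\}$. If
$B_u\cap B_{u'}=1$, then $d(x,y)$ is bounded, so both sides are bounded. Otherwise,
by Lemmas \ref{lem:dir}(b) and \ref{lem:girth}, there is a common neighbor
$u''\in V$ with $B_u\cap B_{u'}\le B_{u''}$. Then $P_u^r\cap P_{u'}^r$ lies in
$P_{u''}^{r'}$ for some bounded $r'$, and we apply the adjacent case twice.

Let $v=v(D)$, and choose $b'\in P_{w'}\cap P_v$ and $a'\in P_v\cap P_w$. Close up the
given path by following $b,w',b',v,a',w,a$. This gives a polygon in which each side
comes with a label $u\in V$ and lies in $P_u$. By Proposition \ref{prop:fill}, it is
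a sum of $N$ or fewer triangles, each lying in some $P_u^r$, with $N$ and $r$
depending only on $n$.

For each pair $\{x,y\}$ contained in some $P_u^r$, choose one such $u$ and set
$\omega[x,y]=\delta_u[x,y]$. Each $\delta_u$ sums to zero around any triangle. So by
\eqref{eq:agree}, the sum of $\omega$ is bounded around each of our triangles, and
hence around the polygon. Applying \eqref{eq:agree} again, the sum of the $\delta_u$
over the labelled sides is bounded in terms of $n$. The sides of the original path
contribute $0$, and $h_w(a)=0$, so this sum is
\[
-h_{w'}(b)+\big(h_{w'}(b')-h_v(b')\big)+\big(h_v(a')-h_w(a')\big).
\]
The two differences are bounded by (C4). Hence $h_{w'}(b)$ is bounded in terms of $n$.
\end{proof}

Let $\pi_S\colon\Gamma\to\C S$ be the inclusion. For $D\ne S$ and $x\in\Gamma$, choose
a shortest path in $\C S$ from $x$ to $\sigma(D)$. If its last two vertices are $a$
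and $w$, set
\[
\pi_D(x)=\lambda^w_D(a).
\]
We make these choices equivariantly, which is possible since $\Gamma$ acts freely on
pairs $(x,D)$.

\begin{lem}\label{lem:avoid}
Let $D\ne S$.
\begin{enumerate}[(a)]
\item If $w\in\sigma(D)$, then $\pi_D\approx\lambda^w_D$ on $P_w$.
\item If some geodesic of $\C S$ from $x$ to $y$ avoids $\sigma(D)$, then $d_D(x,y)$
is bounded. In particular, $\pi_D(P_u)$ is bounded for $u\notin\sigma(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Lemma \ref{lem:short} with $n=0$. For (b), let $a,b$ be the points used to
define $\pi_D(x)$ and $\pi_D(y)$. They are joined, through $x$ and $y$, by a
concatenation of three geodesics avoiding $\sigma(D)$.

Let $\Delta$ be the constant of (Q) for $\C S$. Consider the ball of radius
$3\Delta+3$ about $v(D)$, which contains $a$ and $b$. The concatenation has boundedly
many vertices in this ball. By Lemma \ref{lem:qt}(b), each excursion out of the ball
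can be replaced by a geodesic of length at most $6\Delta$. Such a geodesic stays at
distance at least $3$ from $v(D)$, so it avoids $\sigma(D)$. Now apply Lemma
\ref{lem:short} to the resulting path of bounded length.
\end{proof}

\subsection{The axioms}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Nest every domain in $S$. Declare that
\[
L_v\perp U_v\quad\text{for all }v,\qquad\quad
L_w\pnest U_v\ \text{ and }\ L_w\perp L_v\quad\text{for }w\sim v .
\]
All other pairs of distinct domains are transverse. Put $\rho^D_S=\{v(D)\}$. If
$E\ne S$, and $D\pnest E$ or $D\trans E$, then $v(D)\notin\sigma(E)$. So
\[
\rho^D_E=\pi_E(P_{v(D)})
\]
is bounded, by Lemma \ref{lem:avoid}. For $w\sim v$, we have
$\rho^{L_w}_{U_v}\approx\hat w$ by (C2).

Everything is equivariant, there are finitely many orbits of domains, and the spaces
$\C D$ are uniform quasi-trees. Any two adjacent points of $\Gamma$ lie in a common
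$P_u$, so the $\pi_D$ are uniformly coarsely Lipschitz by Lemma \ref{lem:avoid}. They
are coarsely onto by (C1).

\medskip\noindent\textbf{Orthogonality.}
The first part of (H1) is immediate. The domains orthogonal to $L_v$ are all nested
in $U_v$, and only $L_v$ is orthogonal to $U_v$. Since $V$ has no triangles, no two
domains nested in $U_v$ are orthogonal.

\medskip\noindent\textbf{Partial realization.}
A pairwise orthogonal family other than $\{S\}$ lies in some $\{L_v,U_v\}$, or in
some $\{L_v,L_w\}$ with $v\sim w$. By (C1) or (C2), we can realize any given
coordinates by a point of $P_v$ or of $P_v\cap P_w$, respectively. The conditions on
the sets $\rho$ then hold by their definition.

\medskip\noindent\textbf{Consistency.}
The second part of (H2) holds because $P_v$ meets $P_w$ when $L_w\pnest U_v$.

Let $D\trans E$. Take a shortest path from $x$ to $\sigma(D)\cup\sigma(E)$, with last
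two vertices $y,w$. By Lemma \ref{lem:avoid}, we may replace $x$ by $y\in P_w$. By
symmetry, assume that $w\in\sigma(E)$. If $w\notin\sigma(D)$, then $\pi_D(P_w)$ is
bounded, and $P_w$ meets $P_{v(E)}$. So $\pi_D(y)\approx\rho^E_D$.

Otherwise $w$ lies in both supports. Transversality then forces $D=L_u$ and
$E=L_{u'}$, for distinct neighbors $u,u'$ of $w$. In $T_w$, take a shortest path from
$p_w(y)$ to $\alpha_u\cup\alpha_{u'}$. Suppose by symmetry that it ends on
$\alpha_{u'}$. Then the projection of $p_w(y)$ to $\alpha_u$ lies in the projection
of $\alpha_{u'}$ to $\alpha_u$, which has diameter at most $m$. By (C2) and (C3),
$\pi_D(y)\approx\pi_D(P_w\cap P_{u'})\subset\rho^E_D$.

\medskip\noindent\textbf{Bounded geodesic image and large links for $S$.}
If $d_D(x,y)$ is large, then every geodesic of $\C S$ from $x$ to $y$ contains some
$w\in\sigma(D)$, by Lemma \ref{lem:avoid}. This vertex is within distance $2$ of
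$v(D)$, giving (H3). Also $D\nest U_w$ or $D=L_w$. So (H4) holds with the domains
$U_w,L_w$, where $w$ ranges over the vertices of $V$ on one geodesic.

\medskip\noindent\textbf{Bounded geodesic image and large links for $U_v$.}
Let $\bar x,v$ be the last two vertices of the path used to define
$\pi_{U_v}(x)=p_v(\bar x)$. Call a neighbor $w$ of $v$ \emph{exceptional for $x$} if
the part of this path from $x$ to $\bar x$ meets $\st(w)$.

The set $\st(w)$ lies within distance $4$ of $v$ in $\C S$, and the path has at most
two vertices of $V-\{v\}$ that close to $v$. By Lemma \ref{lem:girth}, each of them
lies in $\st(w)$ for at most one neighbor $w$. So at most two neighbors are
exceptional. If $w$ is exceptional, then $\bar x$ is joined to $P_w$ by a path of
bounded length avoiding $v$. Applying Lemma \ref{lem:avoid}(b) to each step gives
$\pi_{U_v}(x)\approx\rho^{L_w}_{U_v}$. If $w$ is not exceptional, then the same lemma
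gives $\pi_{L_w}(x)\approx\lambda^v_{L_w}(\bar x)$.

Now suppose that $d_{L_w}(x,y)$ is large. Either $w$ is exceptional for $x$ or $y$,
or, by (C3) and Lemma \ref{lem:tree}(b), the point $\hat w$ lies on every geodesic
from $\pi_{U_v}(x)$ to $\pi_{U_v}(y)$. This gives both (H3) and (H4). The domains
$L_v$ are minimal, so they impose no condition.

\medskip\noindent\textbf{Uniqueness.}
Suppose that $d_D(x,y)\le\kappa$ for all $D$. Given a path
$x,v_1,x_1,\dots,v_n,x_n=y$ in $\C S$, with $n\ge1$, charge each consecutive pair
$v_i,v_{i+1}$ a cost of $1$ if $v_i\sim v_{i+1}$, and $3$ otherwise. Take a path of
least total cost. This cost, and hence $n$, is bounded in terms of $d_S(x,y)$. We
bound $d(x,y)$ by induction on the least cost, for all $\kappa$ simultaneously.

The $v_i$ are distinct. Suppose that $v_1$ and a later $v_j$ both lie in $\st(w)$.
They can be joined at cost at most $2$, so $v_1,\dots,v_j$ is a path in the graph $V$
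of length at most $2$. By Lemma \ref{lem:girth}, it lies in $\st(w)$. Thus
$v_1\sim v_2$ and $w\in\{v_1,v_2\}$.

If $v_1\sim v_2$, use (C2) to choose $x_1\in P_{v_1}\cap P_{v_2}$ with coarsely the
same projections as $x$ to $L_{v_1}$ and $L_{v_2}$. This does not change the cost.
For each remaining $D$ with $v_1\in\sigma(D)$, the path from $x_1$ to $y$ avoids
$\sigma(D)$, by the previous paragraph. So $d_D(x_1,y)$ is bounded in terms of $n$,
by Lemma \ref{lem:avoid}(b).

Hence $d_D(x,x_1)$ is bounded in terms of $\kappa$ whenever $v_1\in\sigma(D)$. By
(C3), Lemma \ref{lem:tree}(a) and (C1), so is $d(x,x_1)$. If $n=1$, we are done.
Otherwise the pair $x_1,y$ has smaller least cost, and all its projection distances
are bounded in terms of $\kappa$, so the induction applies.

\medskip\noindent\textbf{The set $Q$.}
Let $Q$ consist of the elements $z_wz_v^{-1}$, for one ordered pair $v\sim w$ in each
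orbit. Distinct translates of a domain are transverse unless they are $L_v$ and
$L_{gv}$ with $gv\sim v$. In that case, the commutator
$gz_vg^{-1}z_v^{-1}=z_{gv}z_v^{-1}$ is conjugate to an element of $Q$. So any normal
subgroup containing $g$ meets $Q$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove (I)$\Rightarrow$(IV). Let the $\Gamma_i$ be the subgroups given by
Theorem \ref{thm:relhyp}, or take $\Gamma_1=\Gamma$ if $\Gamma$ is polynomial. Three
pairwise adjacent singular directions in $\Gamma_i$ would give three in $\Gamma$, so
each $\Gamma_i$ is unbranched by Lemma \ref{lem:triangle}. Proposition
\ref{prop:poly} gives HHG structures on the $\Gamma_i$ and finite sets $Q_i$. By
Theorem \ref{thm:bhs}, $\Gamma$ is an HHG.

By residual finiteness, some finite-index normal subgroup $\Gamma'\le\Gamma$ is
disjoint from all the $Q_i$. Let $g\in\Gamma'$, and let $D$ be a domain coming from a
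coset of $\Gamma_i$. Since $\Gamma'$ is normal, we may translate so that this coset
is $\Gamma_i$. If $g\notin\Gamma_i$, then $gD\trans D$. If $g\in\Gamma_i$, then
$gD=D$ or $gD\trans D$, by the choice of $Q_i$. So the finitely many
$\Gamma'$--orbits of domains are pairwise transverse families, and $\Gamma$ permutes
them. This proves (IV).

The implication (IV)$\Rightarrow$(III) is trivial, and (III)$\Rightarrow$(VI) is
Theorem \ref{thm:petyt}. Condition (VI) gives a coarse median of finite rank, and
hence (II). Since $\Gamma$ has cohomological dimension $2$, Theorem \ref{thm:mp}
gives (II)$\Rightarrow$(V). Finally, (V)$\Rightarrow$(I) is Proposition
\ref{prop:rbf}. \qed

\section{Examples}\label{sec:examples}

Both groups below also appear in \cite{BGGH}. Neither is used in the proof.

\begin{exmp}[A triangle of directions]
Gersten's group \cite{Ger} is the mapping torus of $a\mapsto a$, $b\mapsto ba$,
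$c\mapsto ca^2$. The elements $t$, $at$ and $a^2t$ commute with each other and with
$a$. They also centralize $bab^{-1}$, $b^{-1}ab$ and $c^{-1}ac$, respectively. Their
directions are therefore singular and pairwise adjacent, and the group is not
unbranched.
\end{exmp}

\begin{exmp}[Colors must be permuted]\label{ex:swap}
The main theorem of \cite{BGGH} refers to colorability in the sense of \cite{DMS}, as
we do. The definition recalled in their preliminaries is stricter: it asks that no
element take a domain to an orthogonal one. We have shown that this holds for a
finite-index subgroup. It can fail for $\Gamma$, whatever structure is chosen.

Consider the unbranched group
$\Gamma=\langle a,b,t\mid tat^{-1}=a^{-1},\ tbt^{-1}=a^{-1}b^{-1}\rangle$. The
elements $z=a^{-1}t^2$ and $z'=at^2$ commute, and $tzt^{-1}=b^{-1}zb=z'$. Given an HHG
structure and $g\ne1$, let $\BigSet(g)$ be the set of domains to which
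$\langle g\rangle$ has unbounded projection. It is nonempty and pairwise orthogonal,
and a power of $g$ is loxodromic on each member \cite{DHS,DHS2}. For commuting
elements, the union of these sets is still pairwise orthogonal.

Suppose the stricter condition holds. If $D\in\BigSet(z)$, then $aD$, $tD$ and
$b^{-1}D$ lie in $\BigSet(z)\cup\BigSet(z')$, so they equal $D$. Thus $\Gamma$ fixes
every member of $\BigSet(z)=\BigSet(z')$. This set contains $\BigSet(a)$ and
$\BigSet(t)$, as $a^2=z'z^{-1}$ and $t^4=zz'$. Those two sets are disjoint, because
$t$ inverts $a$. So $\Gamma$ fixes two orthogonal domains with unbounded hyperbolic
spaces. It then coarsely coincides with a standard product region
\cite[Sec.~5]{BHS}, and is quasi-isometric to a product of two unbounded spaces. But
$\Gamma$ is acylindrically hyperbolic \cite{GH}, so it contains a Morse element
\cite{Sis}, a contradiction.
\end{exmp}

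\end{document}
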